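\documentclass{article}
\usepackage{times,amssymb,amsmath}

\newcommand{\dist}{\mathsf{dist}}
\newcommand{\diam}{\mathsf{diam}}
\newcommand{\mst}{\mathsf{mst}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\capa}{\mathsf{cap}}
\newcommand{\lGen}{$\ell$-G{\footnotesize ENERALIZATION}}
\newenvironment{proof}{\noindent{\em Proof: }\ignorespaces}{\hspace*{\fill}$\Box$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{Diverse Clustering with Small Information Loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the information loss of $\ell$-diverse data publication. The records of a table are to be partitioned into clusters, each consisting of at least $\ell$ records with distinct sensitive values, so that as few entries as possible are suppressed. The best previous approximation ratio, from 2010, is $\ell d$, where $d$ is the number of attributes. We give a polynomial-time algorithm with ratio $O(\ell\cdot\min\{\ell,\log(\ell d)\})$. This is the first ratio bounded by a function of $\ell$ alone. It is also within a logarithmic factor of the best polynomial-time ratio for the special case of $k$-anonymity. We show that any ratio $o(\ell)$ would improve on the trivial bound for minimum $s$-union. We also show that the sum-of-radii problem left open by Li, Yi and Zhang has no constant approximation unless $\mathbf{P=NP}$.
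\end{abstract}

\section{Introduction}

Before a table of personal records is published, its records are usually clustered and the members of each cluster are made to look alike. A record has $d$ public attributes, such as age and postcode, and one sensitive attribute, such as a diagnosis. If the records of a cluster disagree on a public attribute, that attribute is {\em suppressed}, that is, replaced by a star in all of them. The publisher wants clusters that protect their members and cost few stars.

The $k$-anonymity principle asks only that each cluster have at least $k$ records. This gives no protection when all $k$ patients have the same diagnosis. The $\ell$-diversity principle \cite{MGKV} therefore asks that no sensitive value occupy more than a $1/\ell$ fraction of a cluster. We regard records as points and sensitive values as colors. A clustering is {\em valid} if every cluster has at least $\ell$ points and no repeated color. A set of points has a valid clustering exactly when no color occupies more than a $1/\ell$ fraction of it \cite[Lemma 4]{LYZ}. Splitting a cluster never adds stars, so the two formulations have the same optimum.

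Li, Yi and Zhang \cite{LYZ} gave an optimal $2$-approximation for the largest radius in a valid clustering, and left the sum of the radii open. The usual measure of information loss is also a sum, and for sums the two principles have fared very differently. For $k$-anonymity there is a polynomial-time $O(k)$-approximation \cite{AFK05}, whatever the size and width of the table. For $\ell$-diversity, Xiao, Yi and Tao \cite{XYT} obtained the ratio $\ell d$. Their algorithm approximates the number of records that receive any star, and pays $d$ stars for each of them. To our knowledge this bound has not been improved for general inputs, and no bound independent of the table was known even for $\ell=3$.

The difficulty is that colors make the partition tight. A record left over by a $k$-anonymous clustering can join any nearby cluster. Under $\ell$-diversity all nearby clusters may already contain its color, and there may be too few spare records to start a new one.

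\paragraph{Minimizing information loss and other related work.}
Meyerson and Williams \cite{MW} began the study of approximation for $k$-anonymity. Ratio $O(\log k)$ is possible in time exponential in $k$ \cite{PS,GT}. The $\ell$-diversity problem is NP-hard for $\ell\ge3$ \cite{XYT,BW}. Dondi, Mauri and Zoppis \cite{DMZ} proved an $\Omega(\log\ell)$ lower bound, and gave a $d$-approximation for a constant number of colors. With exactly $\ell$ colors the problem becomes a multi-dimensional assignment problem, for which ratios linear in $\ell$ are known \cite{DCS}.

Diversity has also been studied for $k$-median and $k$-means, where constant ratios are known in time exponential in the number of centers \cite{BFS,GJK}. For the related pairwise fairness constraint, Vakilian \cite{V} recently obtained a ratio logarithmic in the number of centers by tree embeddings. In our setting the number of clusters grows with the table, and we want to avoid any such dependence.

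\paragraph{Our results.}
Let $\diam(C)$ be the diameter of a set $C$ and $\mst(C)$ the length of its minimum spanning tree. Distinct points may be at distance zero.

\begin{definition}[\lGen]
We are given $\ell\ge2$ and $n$ colored points in a metric space that admit a valid clustering. A loss function $\omega$ satisfies $\diam(C)\le\omega(C)\le\mst(C)$ for every set $C$. The goal is a valid clustering that minimizes $\sum_C|C|\,\omega(C)$.
\end{definition}

The condition on $\omega$ holds whenever the distance is a sum of per-attribute distances and $\omega(C)$ is the sum of the per-attribute diameters of $C$. This covers suppression, generalization along hierarchies, and bounding boxes measured by the sum of their sides. The choice $\omega=\diam$ gives, within a factor of $2$, the size-weighted sum of radii of \cite{AFK06}. Let $\Delta$ be the ratio of the largest distance to the smallest nonzero distance. For suppression the metric is the Hamming distance, so $\Delta\le d$.

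Our main result is a deterministic polynomial-time approximation for \lGen\ with ratio
\[
O\bigl(\ell\cdot\min\{\ell,\ \log(\ell\Delta)\}\bigr).
\]
There is no restriction on $\ell$, on the number of colors, or on their frequencies beyond feasibility. Section~\ref{sec:square} reduces the problem to choosing a forest and a flow, and derives the ratio $O(\ell^2)$. Section~\ref{sec:log} chooses the forest more economically and obtains $O(\ell\log(\ell\Delta))$. For suppression, this reduces the dependence on $d$ from linear to logarithmic.

Section~\ref{sec:lower} gives two lower bounds. The first shows that suppression contains minimum $s$-union with $s=\ell-1$. No polynomial-time ratio $o(s)$ is known for that problem, which is evidence that the factor $\ell$ is needed. The second rules out a constant ratio for the sum of the radii. We do not reach the ratio $O(\ell)$, and the logarithmic gap remains open.

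Several ingredients are borrowed. Cutting a doubled tree into pieces is standard \cite{GW}, and forests underlie the $k$-anonymity algorithm of \cite{AFK05}. Spacing centers evenly along a tour, and enforcing size and color separately before combining them, both appear in \cite{LYZ}. Buying the structure with the best ratio of gain to cost follows \cite{W,KR}. What is new is the forest-and-flow formulation and Lemma~\ref{lem:compare}, which lets all colors share the cost of the forest.

\section{An $O(\ell^2)$-Approximation for \lGen}
\label{sec:square}

We begin with some notation. Let $Z$ be the minimum of $\sum_C|C|\,\diam(C)$ over valid clusterings. It is a lower bound on the optimal loss. We will find a valid clustering whose clusters have fewer than $2\ell$ points and for which $\sum_C\mst(C)\le\beta Z$. Such a clustering is a $2\ell\beta$-approximation for every $\omega$.

Give each point $\ell$ {\em shares} of its own color. A {\em placement} $x$ puts shares on points so that no point receives two shares of the same color. It is {\em complete} if it places all shares. Putting a share of $u$ on $v$ costs $\dist(u,v)/\ell$, and $\cost(x)$ is the total.

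Fix a clustering that attains $Z$. By splitting, we may assume its clusters have fewer than $2\ell$ points. Choose $\ell$ points in each of its clusters and call them a {\em core}. In the {\em ideal placement}, every point puts one share on each point of the core of its cluster. This placement is complete and costs at most $Z$. Also,
\begin{equation}\label{eq:cores}
\ell\sum_{\text{cores }L}\diam(L)\le Z .
\end{equation}

Let $F$ be a forest on all the points, and let $|F|$ be its total length. For a component $A$, define its {\em capacity} and its {\em remainder} by
\[
\capa(A)=\ell\lfloor |A|/\ell\rfloor,\qquad \rho(A)=|A|-\capa(A).
\]
A placement {\em fits} $F$ if each component $A$ receives at most $\capa(A)$ shares of each color. Joining components never reduces the total capacity, so a placement that fits $F$ still fits after edges are added.

The algorithm computes a cheapest complete placement, by one minimum-cost flow for each color. It takes $F$ to be a spanning forest of the graph that joins each point to the points holding its shares. It then applies the following lemma, which we will use again in Section~\ref{sec:log}.

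\begin{lemma}\label{lem:round}
Given a forest $F$ and a complete placement $x$ that fits it, we can find in polynomial time a valid clustering, with all clusters of size less than $2\ell$, such that
\[
\sum_C\mst(C)\le 8|F|+6\,\cost(x).
\]
\end{lemma}

\begin{proof}
By doubling and shortcutting, arrange each component $A$ along a path. The paths have total length at most $2|F|$. Let $p=\lfloor|A|/\ell\rfloor$. Cut the path of $A$ into consecutive blocks $B_1,\dots,B_p$ of $\ell$ points and a last block $B_{p+1}$ of $\rho(A)$ points. For $1\le h\le p$ create a {\em hub} $h$, whose {\em territory} is the subpath on $B_h\cup B_{h+1}$. The territories have total length at most $4|F|$. Assigning a point to a hub costs its distance to the territory. We construct two assignments and combine them.

{\em The first assignment sends every point to a hub, gives no hub a repeated color, and costs at most $\cost(x)$.}
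Fix a color and a component. If $p=0$, the component holds no shares. Otherwise let $\mu_h\le\ell$ be the number of shares of this color on $B_h$. Since $x$ fits $F$, we have $\sum_h\mu_h\le p\ell$. Define
\[
t_{p+1}=\mu_{p+1},\qquad t_h=\max\{0,\ t_{h+1}+\mu_h-\ell\}\quad(h=p,\dots,1).
\]
By induction $t_h\le\mu_h\le\ell$. If $t_1>0$, then $t_2,\dots,t_{p+1}$ are also positive, and so $t_1=\sum_h\mu_h-p\ell\le0$, a contradiction. Thus $t_1=0$.

Give hub $h$ exactly $t_{h+1}$ shares from $B_{h+1}$ and $\mu_h-t_h$ shares from $B_h$. This distributes all the shares, and each hub gets at most $\ell$ of them, all lying in its territory. With weight $1/\ell$ per share, we have a fractional matching of the points of this color into the hubs. Its cost is at most that of the corresponding shares. Integrality of bipartite matching gives the first assignment.

{\em The second assignment gives every hub exactly $\ell$ points of distinct colors, uses each point at most once, and costs at most $2\,\cost(x)$.}
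Draw an arc from $u$ to $v$ for each share of $u$ on $v$. All out-degrees are $\ell$. Decompose the arcs into cycles and walks so that a point holding $\ell-j$ shares starts $j$ walks and a point holding $\ell+j$ shares ends $j$ walks.

Process the walks one by one. When a walk from $a$ to $b$ is processed, $a$ holds fewer than $\ell$ shares and $b$ holds more. So $b$ holds a color that $a$ lacks, and we move that share to $a$. The cost rises by at most $\dist(a,b)/\ell$, which is at most the cost of the shares along the walk. In the end every point holds exactly $\ell$ shares, and the cost is at most $2\,\cost(x)$.

Now give hub $h$ the shares on $B_h$, each with weight $1/\ell$. Every hub gets total weight $\ell$, with at most $1$ from each color, and every point supplies at most $1$. This is a fractional flow from points, through (hub, color) pairs, to hubs. An integral flow of no greater cost is the second assignment.

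{\em Combining the assignments.}
The Mendelsohn--Dulmage theorem \cite{MD} states that the union of two bipartite matchings $M_1,M_2$ contains a matching covering the left vertices covered by $M_1$ and the right vertices covered by $M_2$. Apply it to each color, with points on the left and hubs on the right. Every point is then assigned, every hub has at least $\ell$ points of distinct colors, and the cost is at most $3\,\cost(x)$.

Connect each point to the territory of its hub. This gives one connected graph per hub, with total length at most $4|F|+3\,\cost(x)$. Double and shortcut each graph to a path on the points assigned to that hub. Cut the path into runs of between $\ell$ and $2\ell-1$ points. These runs are the clusters.
\end{proof}

It remains to check the hypothesis of the lemma. The placement chosen by the algorithm costs at most $Z$, and $|F|\le\ell\,\cost(x)\le\ell Z$. A component $A$ holds exactly the shares of its own points. The number of these in any one color is a multiple of $\ell$ and is at most $|A|$, so it is at most $\capa(A)$. Hence the placement fits $F$, and Lemma~\ref{lem:round} gives $\beta=8\ell+6$.

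\begin{theorem}\label{thm:square}
\lGen\ has a polynomial-time $22\ell^2$-approximation.
\end{theorem}

\section{The Lower Bounds}
\label{sec:lower}

In both constructions of this section, a {\em site} is a set of points at distance zero from one another. A {\em fresh} color is one used by a single point.

In the minimum $s$-union problem \cite{CDM}, we must choose $s$ of the sets $S_1,\dots,S_t$ so that their union is as small as possible. Taking the $s$ smallest sets is an $s$-approximation.

\begin{theorem}
An $\alpha(\ell)$-approximation for $\ell$-diversity with suppression, even on binary tables, gives an $\alpha(s+1)$-approximation for minimum $s$-union.
\end{theorem}

\begin{proof}
Let $\ell=s+1$ and use one attribute per element. Site $0$ is a single red record with all entries zero. Site $i$ has $\ell+1$ copies of the indicator vector of $S_i$. One copy is red and the others have fresh colors.

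Given $s$ sets with union of size $u$, cluster the record of site $0$ with one non-red record from each of their sites. What remains of each site forms a cluster with no stars. The loss is $\ell u$.

Conversely, take any valid clustering. Link two sites if some cluster meets both, and suppose that site $0$ is connected to $j$ other sites. Together they form a union of clusters with $1+j(\ell+1)$ records, of which $j+1$ are red. Hence $1+j(\ell+1)\ge\ell(j+1)$, that is, $j\ge s$. Every element in the union of these $j$ sets is an attribute that changes value along some link. It therefore costs at least $\ell$ stars. So any $s$ of these sets have a union of size at most the loss divided by $\ell$.
\end{proof}

We turn to the sum of the radii. The next reduction is from set cover, in the spirit of the logarithmic bound of \cite{DMZ}.

\begin{theorem}
For every $\varepsilon>0$, when $\ell$ is part of the input, it is NP-hard to approximate the minimum sum of radii of a valid clustering within $(1-\varepsilon)\ln\ell$. This holds even if all distances are $0$ or $1$.
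\end{theorem}

\begin{proof}
Set cover on $q$ elements is NP-hard to approximate within $(1-\varepsilon)\ln q$ for every $\varepsilon>0$ \cite{DS}. Given sets $S_1,\dots,S_t$ covering $\{1,\dots,q\}$, let $\ell=q+1$. Site $0$ has one point of each color $1,\dots,q$. Site $i$ has $\ell$ points: one of each color in $\{1,\dots,q\}\setminus S_i$, and the rest of fresh colors. Different sites are at distance $1$. The sum of the radii is thus the number of {\em mixed} clusters, those that meet two or more sites.

Given a cover by $\tau$ sets, make each site $i\ge1$ a cluster, and add each point of site $0$ to the site of a covering set. At most $\tau$ clusters are mixed.

Conversely, suppose $\tau$ clusters are mixed. An unmixed cluster must be an entire site $i\ge1$. Let $J$ index the other sites $i\ge1$. The mixed clusters contain $q+|J|\ell<(|J|+1)\ell$ points, so $\tau\le|J|$. Each color $e\le q$ occurs at most $\tau$ times among these points, and one occurrence is at site $0$. Hence at most $\tau-1$ of the sets indexed by $J$ miss $e$. Any $\tau$ of these sets form a cover.
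\end{proof}

\section{Dealing with Large $\ell$}
\label{sec:log}

The forest of Section~\ref{sec:square} may have length $\ell Z$, because every share pays for a whole edge. However, the only purpose of the forest is to pool remainders. Joining components whose remainders sum to $\ell$ creates room for one more point of {\em every} color. We will therefore build the forest by such joins, and judge each join by its value to all colors together.

\subsection{An $O(\ell\log(\ell\Delta))$-Approximation}

Scale the metric so that nonzero distances lie in $[1,\Delta]$. We now allow incomplete placements, with a penalty of $\Delta$ for each unplaced share. Let $\Phi(F)$ be the least cost, including penalties, of a placement that fits $F$. For a set $X$ of components, let $\Phi(F,X)$ be the same minimum with the capacity constraints of $X$ removed. Put
\[
g(X)=\Phi(F)-\Phi(F,X),\qquad \rho(X)=\sum_{A\in X}\rho(A).
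\]

These values are sums of minimum-cost flows, one per color. In the network for a color, each point $u$ of that color supplies $\ell$ units. A unit goes either directly to the sink at cost $\Delta$, or to a point $v$ at cost $\dist(u,v)/\ell$. Each point $v$ passes at most one unit to its component $A$, which has an arc of capacity $\capa(A)$ to the sink. If $A\in X$, it also has an {\em extra arc} of unlimited capacity to the sink. The capacities are integers, so fractional flows give the same minimum.

Let $\dist_F$ be the shortest-path distance between components when travel inside a component is free. A {\em move} consists of a center component, a radius $s$, and a set $X$ of at most $3\ell$ components. We require that $\rho(X)\ge\ell$ and that all members of $X$ be within $\dist_F$-distance $s$ of the center. The {\em price} of the move is $\ell s$. To perform it, we add to $F$ a shortest-path tree, on the contracted components, from the center to the members of $X$.

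Before giving the algorithm we prove two lemmas. The first is an instance of the fact that parallel arcs in a flow network are substitutes \cite{GP}, and it shows that $g$ measures the value of a move.

\begin{lemma}\label{lem:gain}
The function $g$ is monotone and submodular, with $g(\emptyset)=0$. Performing a move with set $X$ decreases $\Phi$ by at least $g(X)/2$.
\end{lemma}

\begin{proof}
Monotonicity and $g(\emptyset)=0$ are clear. For submodularity, fix a color and take optimal flows $f$ for $X\cap Y$ and $f'$ for $X\cup Y$. Decompose $f'-f$ into simple cycles that agree with it in sign on every arc. Each cycle passes the sink at most once, so it increases at most one extra arc. Add to $f$ the cycles that increase an extra arc of $X\setminus Y$. The result is feasible for $X$. Adding the remaining cycles to $f$ instead gives a flow feasible for $Y$. The two new flows have the same total cost as $f$ and $f'$. Summing over colors,
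\[
\Phi(F,X)+\Phi(F,Y)\le\Phi(F,X\cap Y)+\Phi(F,X\cup Y).
\]

For the last claim, average optimal flows for $\Phi(F)$ and $\Phi(F,X)$. The average costs $\Phi(F)-g(X)/2$. In each color it sends at most $\capa(A)+\rho(A)/2$ through $A\in X$, and at most $\capa(A)$ through any other component. The move puts all of $X$ in one component. The capacity of that component exceeds the sum of the capacities of its parts by at least $\ell\lfloor\rho(X)/\ell\rfloor\ge\rho(X)/2$. So the average is feasible after the move.
\end{proof}

The second lemma removes the penalties.

\begin{lemma}\label{lem:finish}
From any forest $F$ we can compute a valid clustering, with all clusters of size less than $2\ell$, such that $\sum_C\mst(C)\le8|F|+14\,\Phi(F)$.
\end{lemma}

\begin{proof}
Take a placement attaining $\Phi(F)$. Let $N$ be the size of the largest color class, so that $n\ge\ell N$. Put $D=N-\sum_A\lfloor|A|/\ell\rfloor$. If $D>0$, at least $\ell D$ shares of that color are unplaced, and so $\ell D\Delta\le\Phi(F)$.

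As long as $\sum_A\lfloor|A|/\ell\rfloor<N$, the remainders sum to at least $\ell$. We can then increase $\sum_A\lfloor|A|/\ell\rfloor$ by joining at most $\ell$ components, using length at most $\ell\Delta$. This happens at most $D$ times, so it adds at most $\Phi(F)$ to the length of the forest.

The total capacity is now at least $\ell N$. While a color has an unplaced share, some component is below capacity in that color, and so has a point that can take the share. Placing it costs less than its penalty. We obtain a complete placement of cost at most $\Phi(F)$ that fits the new forest, and apply Lemma~\ref{lem:round}.
\end{proof}

\paragraph{Algorithm: Pooling.}
\begin{enumerate}
\item Let $F$ be a forest of length zero whose components are the maximal sets of coincident points.
\item Apply Lemma~\ref{lem:finish} to a copy of $F$ and record the clustering.
\item Consider every component $A$ and every $\dist_F$-distance $s$ from $A$ to another component. If the components within distance $s$ of $A$ have total remainder at least $\ell$, form a candidate move with center $A$ and radius $s$ as follows.
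\begin{enumerate}
\item Choose $2\ell$ of these components, or all of them if there are fewer. Each time take the one that increases $g$ the most.
\item Add at most $\ell$ more of them so that the chosen set $X$ has $\rho(X)\ge\ell$.
\end{enumerate}
\item If there is a candidate, perform the one that maximizes $g(X)/s$ and return to step 2. Otherwise output the recorded clustering with the least $\sum_C\mst(C)$.
\end{enumerate}

Every move joins at least two components, since a single remainder is less than $\ell$. So there are at most $n$ rounds, and the running time is polynomial. Distinct components are at distance at least $1$, so all radii are positive.

\subsection{Analysis of the algorithm}

Let $S$ be the total price of the moves performed so far. A move of radius $s$ adds at most $3\ell s$ to $|F|$. Any two points of the new component are joined by a route that uses new edges of total length at most $2s$ and crosses each old component at most once. Therefore
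\begin{equation}\label{eq:forest}
|F|\le3S,\qquad \ell\sum_A\diam(A)\le2S,
\end{equation}
where diameters are measured in the original metric.

The main step is to show that, whatever the algorithm has done so far, moves of total price $O(Z)$ account for nearly all of $\Phi$. The bound on their price must not depend on $S$.

\begin{lemma}\label{lem:compare}
At any stage there is a family of moves, with sets $X_j$ of at most $2\ell$ components each and total price at most $3Z$, such that
\[
\Phi\Bigl(F,\bigcup_jX_j\Bigr)\le3Z+4S .
\]
\end{lemma}

\begin{proof}
Start with the ideal placement. Call the set of shares on a core point a {\em token}. A token has fewer than $2\ell$ shares, all of different colors. Moving it a distance $t$, to a point without a token, adds at most $2t$ to the cost.

The {\em excess} of a component $A$ is the number of its tokens beyond $\capa(A)$. It is at most $\rho(A)$. A component without excess satisfies its capacity constraint in every color. We first remove some of the excess by moving tokens, and then cover the components that still have excess by the sets $X_j$.

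\smallskip
\noindent{\em Regions.}
Initially each component of $F$ is a {\em region}. Scan the cores in nondecreasing order of diameter, and merge the regions that each core meets. A region is {\em light} if the remainders of its components sum to less than $\ell$, and {\em heavy} otherwise. The initial regions are light. Hence the maximal light regions that appear during the scan partition the points.

Let $K$ be a maximal light region. Let $e(K)$ be the number of core points in $K$ whose cores are not contained in $K$. If $K$ is never merged with another region, then $e(K)=0$; put $R(K)=0$. Otherwise let $R(K)$ be the diameter of the core that merges it. A core that meets both $K$ and its complement is not scanned before that core, so it has diameter at least $R(K)$. By (\ref{eq:cores}),
\begin{equation}\label{eq:budget}
\sum_K e(K)\,R(K)\le Z .
\end{equation}

\smallskip
\noindent{\em Moving tokens.}
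Within each maximal light region $K$, move tokens from components with excess to components below capacity, for as long as both kinds exist. Fewer than $\ell$ tokens move, because $K$ is light. Moreover,
\[
\diam(K)\le\sum_{A\subseteq K}\diam(A)+\sum_{\text{cores }L\subseteq K}\diam(L).
\]
By (\ref{eq:cores}) and (\ref{eq:forest}), the moves add at most $\sum_K2\ell\,\diam(K)\le4S+2Z$ to the cost. The placement now costs at most $3Z+4S$.

The cores contained in $K$ have at most $\ell\lfloor|K|/\ell\rfloor$ points in total. Since $K$ is light, this number equals $\sum_{A\subseteq K}\capa(A)$. If any excess remains in $K$, then no component of $K$ is below capacity, so the total excess is at most $e(K)$. Give each remaining unit of excess in $K$ a {\em budget} of $R(K)$. By (\ref{eq:budget}), the budgets sum to at most $Z$.

\smallskip
\noindent{\em An auxiliary forest.}
During the scan, build a forest whose nodes are the components of $F$ and some of the cores. Suppose a core $L$ meets at least two current regions, and at least one of them is light. In each light region that $L$ meets, join $L$ to one component that it meets. If $L$ also meets heavy regions, do the same in exactly one of them.

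Every tree stays inside a region, so no cycle is formed, and each light region is spanned by one tree. Call $L$ a {\em founder} if it meets only light regions and merges them into a heavy one. By induction, every component in a heavy region lies in a tree with exactly one founder. Root that tree at its founder. These rooted trees have three properties.
\begin{enumerate}
\item[(i)] They contain all the remaining excess, and the remainders in each tree sum to at least $\ell$.
\item[(ii)] The $\dist_F$-distance between two components of a tree is at most the sum of the diameters of the cores on the path between them.
\item[(iii)] If $A$ lies in the maximal light region $K$, every core on the path from $A$ to its root has diameter at most $R(K)$.
\end{enumerate}
Property (i) holds because a region that is never merged has no remaining excess, and because a founder creates a heavy region. Property (ii) holds because travel inside a component is free. For (iii), the whole path is present as soon as the core that merges $K$ has been scanned.

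\smallskip
\noindent{\em Cutting the trees.}
Give each component a weight equal to its excess, and each core weight zero. While a rooted tree has weight at least $\ell$, take a lowest node $z$ whose subtree has weight at least $\ell$. The node $z$ itself and the subtrees of its children each weigh less than $\ell$. Select some of them with total weight in $[\ell,2\ell)$, and let $X_j$ be the selected components of positive weight. Delete the selected subtrees. If $z$ was selected, set its weight to zero.

We have $|X_j|<2\ell$. Also $\rho(X_j)\ge\ell$, since excess never exceeds remainder. By (ii), $X_j$ is the set of a move centered at any of its members. Its radius is at most the sum of the diameters of the cores just deleted, plus $\diam(z)$ if $z$ is a core. Each core is deleted at most once, so the first terms contribute at most $Z$ to the total price. If $z$ is a core, then by (iii) each of the at least $\ell$ selected units of excess has budget at least $\diam(z)$. Each unit is selected at most once, so the second terms also contribute at most $Z$.

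When the weight of a tree falls below $\ell$, form one last set. It consists of the components that still have positive weight, together with at most $\ell$ components of the original tree whose remainders sum to at least $\ell$. These exist by (i). By (ii), the radius is at most the sum of the diameters of all cores in the original tree. The last sets of all the trees have total price at most $Z$.

Every component with excess now belongs to some $X_j$. The modified placement is therefore feasible for $\Phi(F,\bigcup_jX_j)$.
\end{proof}

\begin{lemma}\label{lem:progress}
At some stage of the algorithm, $\Phi(F)\le6Z+8S$ and $S\le24Z(1+\ln(\ell\Delta))$.
\end{lemma}

\begin{proof}
We first show that $\Phi(F)\le\ell\Delta Z$ after step 1. Use the ideal placement for the optimal clusters whose cores have diameter zero. Each such core lies in one component, so this placement fits $F$. Leave the shares of every other optimal cluster $C$ unplaced. Their penalty is $\ell\Delta|C|\le\ell\Delta|C|\,\diam(C)$. This proves the bound, and also settles the case $Z=0$.

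Now suppose that $\Phi=\Phi(F)>6Z+8S$. By Lemmas~\ref{lem:gain} and~\ref{lem:compare},
\[
\sum_jg(X_j)\ \ge\ g\Bigl(\bigcup_jX_j\Bigr)\ \ge\ \Phi-3Z-4S\ >\ \Phi/2 .
\]
Hence one of these moves has a ratio of $g$ to price of at least $\Phi/(6Z)$. Reduce its radius to the largest distance from its center to a member of its set. Step 3 then considers this center and radius.

For a monotone submodular function vanishing on $\emptyset$, greedily choosing $r$ elements achieves at least a $1-1/e>1/2$ fraction of the best value of any $r$ elements \cite{NWF}. So some candidate has a ratio of at least $\Phi/(12Z)$. By Lemma~\ref{lem:gain}, if the move performed has price $\pi$, the new potential is at most
\[
\Phi\cdot\Bigl(1-\frac{\pi}{24Z}\Bigr).
\]
In particular, $\pi\le24Z$.

The algorithm thus cannot stop while $\Phi>6Z+8S$. Until this inequality first fails, we have $Z<\Phi\le\ell\Delta Z\,e^{-S/(24Z)}$, and so $S\le24Z\ln(\ell\Delta)$. The move that makes it fail adds at most $24Z$ to $S$.
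\end{proof}

Consider the clustering recorded at the stage given by Lemma~\ref{lem:progress}. By Lemma~\ref{lem:finish} and (\ref{eq:forest}), it satisfies
\[
\sum_C\mst(C)\le24S+14(6Z+8S)=O(\log(\ell\Delta))\,Z .
\]
The output is at least as good. We run the algorithm of Section~\ref{sec:square} as well, and keep the clustering with the smaller value of $\sum_C\mst(C)$.

\begin{theorem}\label{thm:main}
\lGen\ has a deterministic polynomial-time approximation with ratio $O(\ell\cdot\min\{\ell,\log(\ell\Delta)\})$. In particular, the number of stars in an $\ell$-diverse table with $d$ attributes can be approximated within $O(\ell\cdot\min\{\ell,\log(\ell d)\})$.
\end{theorem}

\section{Further Directions}

The first question is whether the logarithm in Theorem~\ref{thm:main} can be removed. It enters only through the initial value of $\Phi$. A potential with the same gain property and initial value $\mathrm{poly}(\ell)\cdot Z$ would already give the ratio $O(\ell\log\ell)$ for all tables.

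For constant $\ell$, minimum $s$-union can be solved by enumeration and is no longer an obstacle. It would be interesting to know whether $\ell$-diversity then admits the ratio $O(\log\ell)$, as $k$-anonymity does. Finally, our upper bounds weight each cluster by its size. For the unweighted sum of radii we have only a lower bound, and a polylogarithmic approximation remains to be found.

\begin{thebibliography}{99}

\bibitem{AFK06} G.~Aggarwal, T.~Feder, K.~Kenthapadi, S.~Khuller, R.~Panigrahy, D.~Thomas, and A.~Zhu. Achieving anonymity via clustering. In {\em PODS}, 2006.

\bibitem{AFK05} G.~Aggarwal, T.~Feder, K.~Kenthapadi, R.~Motwani, R.~Panigrahy, D.~Thomas, and A.~Zhu. Approximation algorithms for $k$-anonymity. {\em Journal of Privacy Technology}, 2005.

\bibitem{BFS} S.~Bandyapadhyay, F.~V. Fomin, and K.~Simonov. On coresets for fair clustering in metric and Euclidean spaces and their applications. arXiv:2007.10137, 2020.

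\bibitem{BW} J.~Blocki and R.~Williams. Resolving the complexity of some data privacy problems. In {\em ICALP}, 2010.

\bibitem{CDM} E.~Chlamt\'a\v{c}, M.~Dinitz, and Y.~Makarychev. Minimizing the union: tight approximations for small set bipartite vertex expansion. In {\em SODA}, 2017.

\bibitem{DS} I.~Dinur and D.~Steurer. Analytical approach to parallel repetition. In {\em STOC}, 2014.

\bibitem{DCS} T.~Dokka, Y.~Crama, and F.~C.~R. Spieksma. Multi-dimensional vector assignment problems. {\em Discrete Optimization}, 14, 2014.

\bibitem{DMZ} R.~Dondi, G.~Mauri, and I.~Zoppis. The $l$-diversity problem: tractability and approximability. {\em Theoretical Computer Science}, 513, 2013.

\bibitem{GP} D.~Gale and T.~Politof. Substitutes and complements in network flow problems. {\em Discrete Applied Mathematics}, 3, 1981.

\bibitem{GT} A.~Gionis and T.~Tassa. $k$-Anonymization with minimal loss of information. {\em IEEE Transactions on Knowledge and Data Engineering}, 21, 2009.

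\bibitem{GW} M.~X. Goemans and D.~P. Williamson. A general approximation technique for constrained forest problems. {\em SIAM Journal on Computing}, 24, 1995.

\bibitem{GJK} D.~Goyal, R.~Jaiswal, and A.~Kumar. FPT approximation for constrained metric $k$-median/means. arXiv:2007.11773, 2020.

\bibitem{KR} P.~Klein and R.~Ravi. A nearly best-possible approximation algorithm for node-weighted Steiner trees. {\em Journal of Algorithms}, 19, 1995.

\bibitem{LYZ} J.~Li, K.~Yi, and Q.~Zhang. Clustering with diversity. arXiv:1004.2968, 2010.

\bibitem{MGKV} A.~Machanavajjhala, J.~Gehrke, D.~Kifer, and M.~Venkitasubramaniam. $l$-Diversity: privacy beyond $k$-anonymity. In {\em ICDE}, 2006.

\bibitem{MD} N.~S. Mendelsohn and A.~L. Dulmage. Some generalizations of the problem of distinct representatives. {\em Canadian Journal of Mathematics}, 10, 1958.

\bibitem{MW} A.~Meyerson and R.~Williams. On the complexity of optimal $k$-anonymity. In {\em PODS}, 2004.

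\bibitem{NWF} G.~L. Nemhauser, L.~A. Wolsey, and M.~L. Fisher. An analysis of approximations for maximizing submodular set functions I. {\em Mathematical Programming}, 14, 1978.

\bibitem{PS} H.~Park and K.~Shim. Approximate algorithms for $k$-anonymity. In {\em SIGMOD}, 2007.

\bibitem{V} A.~Vakilian. Tight approximations for pairwise fair clustering via scalar repair on tree embeddings. arXiv:2611.40409, 2026.

\bibitem{W} L.~A. Wolsey. An analysis of the greedy algorithm for the submodular set covering problem. {\em Combinatorica}, 2, 1982.

\bibitem{XYT} X.~Xiao, K.~Yi, and Y.~Tao. The hardness and approximation algorithms for $l$-diversity. In {\em EDBT}, 2010.

\end{thebibliography}

\end{document}
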